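\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\LIM}{LIM}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\Pos}{\mathcal P}
\newcommand{\Sep}{\mathfrak S}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vt}{\mathbin{\overline\otimes}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Linear maps on algebras of measurable operators]{Derivations and automatic continuity of linear maps on algebras of measurable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a II$_1$ factor with separable predual and $M$ a von Neumann algebra with a faithful normal semi-finite trace $\tau$. We describe all linear maps $S(N)\to S(M,\tau)$ that are continuous in the rank metric. Each is a series of two-sided multiples of $*$-homomorphisms, $*$-anti-homomorphisms and derivations into modules over $S(N\vt N^{\op})$. For maps continuous in measure no derivations are needed, which is a noncommutative form of Kwapie\'n's theorem. Rank continuity forces continuity in measure exactly when the first $L^2$-Betti number of $N$ vanishes or $N\vt N^{\op}$ does not embed into an amplification of $M$. As an application, we classify the algebras of $\tau$-compact operators of II$_\infty$ factors as topological vector spaces.
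\end{abstract}

\maketitle

\section{Introduction}

A linear map $D$ of an algebra into itself is a \emph{derivation} if $D(xy)=D(x)y+xD(y)$. It is \emph{spatial} if $D(x)=ax-xa$ for some $a$ in a larger algebra, and \emph{inner} if $a$ can be taken in the algebra itself. For a topological algebra there are two basic questions: is every derivation continuous, and is every continuous derivation given by such a formula?

Consider the algebra $S(M)$ of measurable operators affiliated with a von Neumann algebra $M$. In the commutative case the first answer is negative, since $L^0(0,1)$ has discontinuous derivations \cite{BCS06,Kus}. Continuous derivations of algebras of locally measurable operators are inner \cite{BCS14}. Ayupov and Kudaybergenov \cite{AK13} proved that continuous derivations of the algebra $S_0(M,\tau)$ of $\tau$-compact operators are spatial, and that continuity is automatic for properly infinite $M$. For a type II$_1$ algebra $N$, Ber, Kudaybergenov and Sukochev \cite{BKS} proved that all derivations of $S(N)$ are inner. Ring isomorphisms and rank isometries of $S(N)$ are described in \cite{AK21,HKS}.

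Derivations of a II$_1$ factor $N$ into the bimodule $S(N\vt N^{\op})$ behave differently. They are all inner precisely when the first $L^2$-Betti number $\beta_1^{(2)}(N)$ of Connes and Shlyakhtenko vanishes \cite{CS,Thom}. Popa and Vaes \cite{PV15} showed that the continuous ones are inner. Recently Huang, Kudaybergenov, Sukochev and Yan \cite{HKSY} constructed discontinuous ones on the free group factors.

Each of these results concerns maps that satisfy an identity. For continuous operators on $L^0(0,1)$ no identity is needed. By a theorem of Kwapie\'n \cite{Kw} (see also \cite{Kal}), every such operator is a locally finite sum $Tf=\sum_n a_n\cdot(f\circ\sigma_n)$ of weighted composition operators.

In this paper we answer both questions for linear maps on $S(N)$, where $N$ is a II$_1$ factor with separable predual, without assuming any identity. Let $\rk x$ be the trace of the support of $x$. Our only hypothesis is that $T$ is \emph{rank continuous}: $\rk x_n\to0$ implies $\rk T(x_n)\to0$. This holds for all the maps mentioned above, and for every linear map that is continuous in measure. The results are as follows.

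\begin{enumerate}
\item Every rank continuous linear map $T:S(N)\to S(M,\tau)$ has the form
\[
T(x)=\sum_n a_n\Phi_n(x)b_n,\qquad \sum_n\min\{\rk a_n,\rk b_n\}<\infty .
\]
Each $\Phi_n$ is a $*$-homomorphism, a $*$-anti-homomorphism, or a derivation into a module over $S(N\vt N^{\op})$, with values in an amplification of $S(M,\tau)$. The map $T$ is continuous in measure if and only if the derivations can be omitted (Theorem~\ref{main}).
\item Discontinuous maps of this kind exist if and only if $\beta^{(2)}_1(N)\neq0$ and $N\vt N^{\op}$ embeds into an amplification of $M$ (Theorem~\ref{auto}). Thus $L^2$-cohomology is the only obstruction to automatic continuity.
\item For II$_1$ factors $N$ and $M$ with separable preduals, $S_0(N\vt B(\ell^2),\tau)$ and $S_0(M\vt B(\ell^2),\tau)$ are isomorphic as topological vector spaces if and only if $N$ is isomorphic to a finite index subfactor of an amplification of $M$ or of $M^{\op}$ (Theorem~\ref{class}).
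\end{enumerate}

The closest earlier result to (3) that we know is \cite{HS}, which separates the $L_p$-spaces, $0\le p\ne2<\infty$, of type III algebras from those of semi-finite algebras.

Section 2 fixes notation. In Section 3 we split $T(xy)$ canonically into a part in which $x$ stands to the left of $y$ and a part in which it stands to the right. The algebra behind this goes back to Flanders' theorem on spaces of matrices of bounded rank \cite{Fl}, its multilinear versions \cite{EGOW}, and realization theory for Hankel matrices \cite{Fli}.

Section 4 contains the analysis. We prove a continuity lemma by a gliding hump argument, in the spirit of \cite{AK13,BKS}. We then unitarize groups that are bounded in measure, by analogy with \cite{MS,VZ}, and prove a version of the Popa--Vaes theorem for derivations twisted by maps not known to be multiplicative. The main results are proved in Section 5.

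\section{Algebras of measurable operators}

Let $\M$ be a von Neumann algebra with a faithful normal semi-finite trace $\tau$. For a closed densely defined operator $x$ affiliated with $\M$, put $d_x(t)=\tau(\chi_{(t,\infty)}(|x|))$. The operator is \emph{$\tau$-measurable} if $d_x(t)<\infty$ for some $t>0$, and \emph{$\tau$-compact} if this holds for all $t>0$. These operators form $*$-algebras $S(\M,\tau)$ and $S_0(\M,\tau)$. Both are complete and metrizable in the \emph{measure topology}, whose basic neighborhoods of zero are $\{x:d_x(\ep)\le\ep\}$; see \cite{Nel,FK}. We have
\begin{equation}\label{dist}
d_{x+y}(s+t)\le d_x(s)+d_y(t),\qquad d_{xy}(st)\le d_x(s)+d_y(t),
\end{equation}
and $x\mapsto d_x(t)$ is lower semicontinuous. A set $E$ is \emph{bounded in measure} if $\sup_{x\in E}d_x(t)\to0$ as $t\to\infty$. When $\tau$ is finite we write $S(\M)$. The word \emph{continuous}, used alone, refers to the measure topology.

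Let $l(x)$ and $r(x)$ be the left and right supports of $x$. The \emph{rank}
\[
\rk x=\tau(l(x))=\tau(r(x))=\sup_{t>0}d_x(t)
\]
is subadditive and lower semicontinuous, and $\rk(axb)\le\rk x$. Ranks of matrices are taken with respect to $\tau\otimes\mathrm{Tr}$. The operators of finite rank form an ideal $\F$, which is complete in the metric $\rk(x-y)$. Each $x\in\F$ has a partial inverse $x^\dagger\in\F$, with $xx^\dagger=l(x)$ and $x^\dagger x=r(x)$.

The \emph{codimension} of a projection $p$ is $\tau(p^\perp)$. It is countably subadditive under infima, and $\rk(x-pxq)\le\tau(p^\perp)+\tau(q^\perp)$.

From now on $N$ is a II$_1$ factor with separable predual and $\A=S(N)$. The algebra $M$ has a faithful normal semi-finite trace, and we regard it as a corner of $\M=M\vt B(\ell^2)$. The letter $k$ always denotes a projection of finite trace in $\M$. Fix unital $*$-subalgebras $R_1\subset R_2\subset\cdots\subset N$ with $R_n\cong M_{2^n}(\mathbb C)$, and put
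\[
\R=\bigcup_nR_n,\qquad N_0=N,\qquad N_n=R_n'\cap N .
\]
When $n$ is understood, $m=2^n$, the $e_{ij}$ are matrix units of $R_n$, and $e=e_{11}$.

Let $T:\A\to S(\M,\tau)$ be linear. If $T$ is continuous, then it is rank continuous, because $\rk x\le\ep$ if and only if $d_{tx}(\ep)\le\ep$ for all scalars $t$. If $T$ is rank continuous, then $\sup_x\rk T(x)<\infty$, because $x=\sum_ixe_{ii}$. We call $T$ \emph{Lipschitz} if $\rk T(x)\le C\rk x$ for some $C$. Maps $T_n$ converge to $T$ \emph{uniformly in rank} if $\sup_x\rk(T_n(x)-T(x))\to0$. Such limits preserve linearity, rank continuity and continuity.

The \emph{separating space} $\Sep(T)$ consists of the limits in measure of sequences $T(x_n)$ with $x_n\in N$ and $\|x_n\|\to0$. It is a closed subspace, and the map induced by $T|_N$ into $S(\M,\tau)/\Sep(T)$ has closed graph \cite[\S5.2]{Dal}. An element of $\A$ that is small in measure is the sum of an element of small norm and one of small rank. Hence, for rank continuous $T$ and $c\in S(\M,\tau)$,
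\begin{equation}\label{sep}
cT\text{ is continuous}\iff c\,\Sep(T)=0 .
\end{equation}

A unital normal $*$-homomorphism $\pi$ or $*$-anti-homomorphism $\rho$ of $N$ into $k\M k$ multiplies the trace by $\tau(k)$. It therefore extends to a continuous Lipschitz map $\A\to k\F k$. Suppose that $\pi$ and $\rho$ have commuting ranges. A linear map $\delta:\A\to k\F$ with
\[
\delta(xy)=\pi(x)\delta(y)+\rho(y)\delta(x)
\]
is called a \emph{left coarse derivation}. Taking $y=r(x)$ shows that $\rk\delta(x)\le2\tau(k)\rk x$. For any linear map put $\widetilde T(x)=T(x^*)^*$. The maps $\widetilde\delta$ are the \emph{right coarse derivations}. The maps $\pi,\rho,\delta,\widetilde\delta$ are called \emph{basic}.

\section{Linear and bilinear maps of small rank}

\begin{lem}\label{fl}
For $b\in\F$ write $p_b=l(b)^\perp$ and $q_b=r(b)^\perp$.
\begin{enumerate}
\item[(i)] For $y\in\F$ we have $\rk(b+yq_b)=\rk b+\rk(p_byq_b)\le\sup_t\rk(b+ty)$.
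\item[(ii)] Let $V\subset\F$ be a linear subspace on which $\rk\le c$. Then the closure of $V$ in measure contains an element $b$ with $\rk b\le c$ and $p_bVq_b=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The element $1-b^\dagger yq_b$ is invertible, and $(b+yq_b)(1-b^\dagger yq_b)=b+p_byq_b$. This gives the equality. The inequality follows from $(b+ty)(q_b^\perp+t^{-1}q_b)\to b+yq_b$ as $t\to0$.

(ii) Let $x,y\in\F$ and $\ep>0$. In the finite algebra $r(y)\F r(y)$, the kernels of the operators $y^\dagger(x+ty)r(y)=y^\dagger x\,r(y)+t\,r(y)$ are independent for distinct $t$. So $\rk(x+ty)>\rk y-\ep$ for all but finitely many $t$.

Let $c_0\le c$ be the supremum of the rank on $\overline V$. The sets $\{x\in\overline V:\rk x>c_0-\ep\}$ are open, and they are dense by the previous paragraph. By Baire's theorem some $b\in\overline V$ has rank $c_0$. Now apply (i).
\end{proof}

\begin{lem}\label{lip}
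Let $T:\A\to\F$ be linear and rank continuous. There are projections $p,q$ of arbitrarily small codimension such that $pTq$ is Lipschitz.
\end{lem}

\begin{proof}
The function $\varphi(x)=\rk T(x)$ is bounded and continuous on the complete metric space $(\A,\rk)$. Given $C>0$, Ekeland's principle \cite{Ek} provides $x_0$ with
\[
C\rk x_0\le\varphi(x_0),\qquad \varphi(x_0+x)\le\varphi(x_0)+C\rk x\quad(x\in\A).
\]
Put $b=T(x_0)$. Lemma~\ref{fl}(i) gives $\rk(p_bT(x)q_b)\le C\rk x$. For large $C$ the rank of $x_0$ is small, and hence so is the rank of $b$.
\end{proof}

For sets $X,Y$ and a map $B:X\times Y\to\F$, define the \emph{Hankel ranks}
\[
h_+(B)=\sup\rk\,[B(x_i,y_j)]_{i,j},\qquad h_-(B)=\sup\rk\,[B(x_j,y_i)]_{i,j},
\]
where the suprema run over finite families. Both are subadditive and lower semicontinuous under pointwise convergence in measure. If $B(x,y)=f(x)kg(y)$, then $h_+(B)\le\tau(k)$. If $B(x,y)=f(y)kg(x)$, then $h_-(B)\le\tau(k)$. For a function of three variables, $h_{x|z,y}$ denotes the Hankel rank with rows indexed by $x$ and columns by $(z,y)$, and similarly for other groupings.

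A family in $\F k$ is \emph{full} if its right supports have supremum $k$. A family in $k\F$ is \emph{full} if its left supports have supremum $k$.

\begin{lem}\label{fac}
\begin{enumerate}
\item[(i)] If $h_+(B)<\infty$, then $B(x,y)=f(x)g(y)$ with full families $f:X\to\F k$ and $g:Y\to k\F$, where $\tau(k)=h_+(B)$. The maps $f$ and $g$ are uniform rank limits of finite sums $\sum_jB(\cdot,y_j)c_j$ and $\sum_jc_jB(x_j,\cdot)$.
\item[(ii)] Let $f:X\to\F k$ and $g:Y\to k'\F$ be full, where $\tau(k')<\infty$. Suppose that $f(x)G(y)=F(x)g(y)$, with $G(y)\in k\F$ and $F(x)\in\F k'$. Then there is a unique $t\in k\F k'$ with $F=ft$ and $G=tg$. If $F$ and $G$ depend on a parameter, then $t$ is a limit in rank, uniform in the parameter, of finite sums $\sum_jc_jF(x_j)$ with fixed $c_j,x_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose $H=[B(x_i,y_j)]$ with $\rk H\ge h_+(B)/2$, and put
\[
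B_1(x,y)=[B(x,y_j)]_j\,H^\dagger\,[B(x_i,y)]_i .
\]
A block matrix $\left(\begin{smallmatrix}H&U\\V&W\end{smallmatrix}\right)$ has rank at least $\rk H+\rk(W-VH^\dagger U)$. Hence $h_+(B-B_1)\le h_+(B)-\rk H$.

Repeating this, we obtain $B=\sum_nB_n$, where $B_n$ factors through a projection $k_n$ and $\sum\tau(k_n)\le h_+(B)$. Isometries in $1\otimes B(\ell^2)$ move the $k_n$ to orthogonal positions in $\M$. Adding up gives $B=fg$ through $k=\sum k_n$. If $f$ or $g$ were not full, we would have $h_+(B)<\tau(k)$, which is impossible.

By fullness there are projections $s_n\uparrow k$ that are finite suprema of projections $r(f(x_j))$. Each has the form $s_n=\sum_jc_jf(x_j)$, with $c_j=(\sum_if(x_i)^*f(x_i))^\dagger f(x_j)^*$. Then $s_ng=\sum_jc_jB(x_j,\cdot)$ tends to $g$ uniformly in rank. The argument for $f$ is symmetric.

(ii) With $s_n$ as above, put $t_n=\sum_jc_jF(x_j)$. Then $t_ng(y)=s_nG(y)$. Since $g$ is full, $s_nt_{n'}=t_n$ for $n'\ge n$. So $t_n$ converges to some $t$, with $\rk(t-t_n)\le\tau(k-s_n)$ and $G=tg$. Fullness of $g$ gives $F=ft$ and uniqueness.
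\end{proof}

We call the factorization in (i) \emph{minimal}. Its factors, and the element $t$ in (ii), inherit linearity, rank continuity and continuity from the data. We use this without further comment.

\begin{lem}\label{two}
Let $F:X\times Z\times Y\to\F$ be linear in the first variable. Suppose that $h_{x|z,y}(F)\le c$ and that $h_-(F(x,\cdot,\cdot))\le c'$ for every $x$. Then $h_{x,y|z}(pF)\le c'$ for some projection $p$ of codimension at most $c$.

In particular, if $B$ is bilinear and $h_\pm(B)\le c$, then $pBq=0$ for some projections $p,q$ of codimension at most $c$.
\end{lem}

\begin{proof}
Take a minimal factorization $F=f(x)G(z,y)$, and apply Lemma~\ref{fl}(ii) to $f(X)$. With $p=p_b$ we have $pf(x)=pf(x)b^\dagger b$. Therefore
\[
pF(x,z,y)=pf(x)b^\dagger\cdot bG(z,y).
\]
The map $bG$ is a pointwise limit of maps $F(x,\cdot,\cdot)$, so $h_-(bG)\le c'$. This proves the first claim.

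For the second, let $Z$ be a point. The conclusion then says that the right supports of all $pB(x,y)$ have a supremum of trace at most $c$.
\end{proof}

\begin{lem}\label{bil}
Let $B:X\times Y\to\F$ be bilinear with $\rk B(x,y)\le c$. There are projections $p,q$ of codimension at most $2c$ and bilinear maps $B^\pm$ such that $pBq=B^++B^-$ and $h_\pm(B^\pm)\le2c$. The maps $B^\pm$ are separately rank continuous, or separately continuous, if $B$ is.
\end{lem}

\begin{proof}
Let $c_0=\sup\rk B$ and $\ep=c/12$. Choose $b=B(x_0,y_0)$ with $\rk b\ge c_0-\ep$, and put $p_0=p_b$, $q_0=q_b$. For fixed $x,y$ write
\[
B(x_0+sx,y_0+sy)=b+sU+s^2V,\qquad U=B(x,y_0)+B(x_0,y),\quad V=B(x,y).
\]
By Lemma~\ref{fl}(i), $\rk(p_0Uq_0)\le2\ep$. Put $U'=U-p_0Uq_0$, so that $\rk(b+sU'+s^2V)\le c_0+2\ep$. As $s\to0$,
\[
(b+sU'+s^2V)\bigl(q_0^\perp+s^{-2}(q_0-sb^\dagger U'q_0)\bigr)\longrightarrow b+(V-U'b^\dagger U')q_0 .
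\]
Since $U'b^\dagger U'=Ub^\dagger U$, Lemma~\ref{fl}(i) gives $\rk p_0(V-Ub^\dagger U)q_0\le3\ep$. Replace $x$ by $-x$ and subtract. We obtain
\[
p_0B(x,y)q_0=p_0B(x,y_0)b^\dagger B(x_0,y)q_0+p_0B(x_0,y)b^\dagger B(x,y_0)q_0+B_1(x,y),
\]
where $B_1$ is bilinear and $\rk B_1\le6\ep=c/2$. The first term on the right has $h_+\le c$, and the second has $h_-\le c$.

Repeat the construction with $B_1$, and so on. Let $p$ and $q$ be the infima of the projections obtained. The two resulting series converge uniformly in rank.
\end{proof}

A bilinear map $B:\A\times\A\to\F$ is \emph{balanced} if $B(xa,y)=B(x,ay)$ for all $a\in\R$. It is \emph{of type} $\sigma\in\{+,-\}$ if it is balanced and $h_\sigma(pBq)<\infty$ for some projections $p,q$ of arbitrarily small codimension.

The maps of type $\sigma$ form a vector space. It is stable under multiplication by $c\in S(\M,\tau)$ on either side. Indeed, $p'cB=p'cpB$ for $p'=l(cp^\perp)^\perp$, and $p'$ has codimension at most that of $p$.

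\begin{prop}\label{split}
A map of both types is zero. Every rank continuous linear map $T:\A\to\F$ has a unique decomposition
\[
T(xy)=T^+(x,y)+T^-(x,y)
\]
with $T^\pm$ of type $\pm$. The maps $T^\pm$ are separately rank continuous, and separately continuous if $T$ is continuous. If $T$ is Lipschitz, then $h_\pm(T^\pm)<\infty$.
\end{prop}

\begin{proof}
Let $B$ be balanced over $R_n$, with $h_\pm(B)\le c$. For $u\in\A e$ and $v\in e\A$ we have $B(ue_{1i},e_{j1}v)=\delta_{ij}B(u,v)$. So $m$ diagonal copies of any Hankel matrix of $B|_{\A e\times e\A}$ form a Hankel matrix of $B$. Hence this restriction has $h_\pm\le c/m$. Apply Lemma~\ref{two} to it, and use $B(x,y)=\sum_iB(xe_{i1},e_{1i}y)$. We get
\begin{equation}\label{small}
\rk B(x,y)\le2c\,2^{-n}\qquad(x,y\in\A).
\end{equation}
This proves the first assertion and uniqueness.

Let $T$ be Lipschitz with constant $C$. Apply Lemma~\ref{bil} to $(u,v)\mapsto T(uv)$ on $\A e\times e\A$. This gives projections $p_n,q_n$ of codimension at most $2C/m$, and maps $\beta_n^\pm$ with $h_\pm(\beta^\pm_n)\le2C/m$. Put
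\[
B_n^\pm(x,y)=\sum_i\beta_n^\pm(xe_{i1},e_{1i}y).
\]
These maps are balanced over $R_n$, they satisfy $h_\pm(B_n^\pm)\le2C$, and their sum is $p_nT(xy)q_n$. With $p=p_n\wedge p_{n+1}$ and $q=q_n\wedge q_{n+1}$, the map
\[
p(B_n^+-B_{n+1}^+)q=-p(B_n^--B_{n+1}^-)q
\]
has both Hankel ranks at most $4C$. By \eqref{small}, $\rk(B_n^\pm-B_{n+1}^\pm)=O(2^{-n})$ uniformly. The limits of $B_n^\pm$ are the required maps.

In general, Lemma~\ref{lip} gives increasing sequences $p_n,q_n$, with codimensions tending to zero, such that $T_n=p_nTq_n$ is Lipschitz. By uniqueness, $p_nT_{n'}^\pm q_n=T_n^\pm$ for $n'\ge n$. So $T_n^\pm$ converges uniformly in rank to a map of type $\pm$.
\end{proof}

By uniqueness, $T\mapsto T^\pm$ is linear, and
\begin{equation}\label{nat}
[cT(w\,\cdot\,w')c']^\pm(x,y)=cT^\pm(wx,yw')c',\qquad \widetilde T^{\,\pm}(x,y)=T^\pm(y^*,x^*)^* .
\end{equation}
For Lipschitz $T$ we fix minimal factorizations
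\begin{equation}\label{fg}
T^+(x,y)=f(x)g(y),\qquad T^-(x,y)=f'(y)g'(x).
\end{equation}
The next lemma says that a product of three factors may be split in either order.

\begin{lem}\label{comm}
For rank continuous $T$ and signs $\sigma,\sigma'$,
\[
[T^\sigma(x,\cdot)]^{\sigma'}(z,y)=[T^{\sigma'}(\cdot,y)]^\sigma(x,z).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lip} we may assume that $T$ is Lipschitz. Denote the left side by $F^\sigma(x,z,y)$. Splitting the identity $T(x\,\cdot)=T^+(x,\cdot)+T^-(x,\cdot)$ gives $T^{\sigma'}(xz,y)=F^++F^-$.

Fix $y$. By \eqref{nat}, both $F^\pm$ are balanced in $(x,z)$. Moreover
\[
F^+=f(x)\,g^{\sigma'}(z,y),\qquad F^-=(f')^{\sigma'}(z,y)\,g'(x).
\]
So $F^\pm$ has type $\pm$ in $(x,z)$, and uniqueness applies.
\end{proof}

We write $T^{\sigma\sigma'}(x,z,y)$ for the common value. It is balanced in $(x,z)$ and in $(z,y)$. By \eqref{nat},
\begin{equation}\label{tilde}
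\widetilde T^{\,\sigma\sigma'}(x,z,y)=T^{\sigma'\sigma}(y^*,z^*,x^*)^* .
\end{equation}

\section{Continuity of bimodule maps and of twisted derivations}

\begin{lem}\label{hump}
Let $\pi:\R\to k\F k$ be a unital homomorphism. Let $\phi:\A\to k\F k$ be linear and rank continuous, with $\phi(axb)=\pi(a)\phi(x)\pi(b)$ for $a,b\in\R$. Then $\phi$ is continuous. The same holds if $\pi$ is an anti-homomorphism and $\phi(axb)=\pi(b)\phi(x)\pi(a)$.
\end{lem}

\begin{proof}
The second assertion is the first one for $N^{\op}$. Suppose that $\Sep(\phi)$ contains an element of rank greater than $2c>0$.

Let $\Sep_n$ be the separating space of $\phi|_{N_n}$. It commutes with $\pi(R_n)$, and taking matrix entries shows that $\Sep(\phi)=\sum_{i,j}\pi(e_{ij})\Sep_n$. We claim that $\Sep_n$ contains an element of rank greater than $c$. Otherwise take $b$ from Lemma~\ref{fl}(ii) for $V=\Sep_n$. For $\xi\in\Sep_n$ and $a\in R_n$,
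\[
p_b\pi(a)\xi q_b=p_b\pi(a)bb^\dagger\xi q_b=p_bb\,\pi(a)b^\dagger\xi q_b=0 .
\]
So all elements of $\Sep(\phi)$ have rank at most $2c$, a contradiction.

Let $v_n,w_n\in R_n\cap N_{n-1}$ be anticommuting self-adjoint unitaries. We choose $x_n\in N_n$ inductively. Given $x_1,\dots,x_{n-1}$, put
\[
s_n=\sum_{j<n}w_jx_j,\qquad y_n=\pi(w_n)\phi(s_n-v_ns_nv_n).
\]
Take $\mu_n\ge1$ such that the distribution functions of $y_n$, $\pi(v_n)$, $\pi(w_n)$ and $\pi(w_nv_n)$ are at most $c/10$ at $\mu_n$. By the claim there is $x_n\in N_n$ with $\|x_n\|\le2^{-n}$ and $d_{2\phi(x_n)}(3n\mu_n^2)>c$.

Put $x=\sum_nw_nx_n$. The terms with index greater than $n$ commute with $v_n$. Hence $x-v_nxv_n=s_n-v_ns_nv_n+2w_nx_n$, and
\[
2\phi(x_n)=\pi(w_n)\phi(x)-\pi(w_nv_n)\phi(x)\pi(v_n)-y_n .
\]
For large $n$ we have $d_{\phi(x)}(n)\le c/10$. Then \eqref{dist} gives $d_{2\phi(x_n)}(3n\mu_n^2)\le6c/10$, a contradiction. So $\Sep(\phi)=0$, and \eqref{sep} applies.
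\end{proof}

In the next proof, a median takes the place of an average. The final step is the usual argument for metric ergodicity of Poisson boundaries; compare \cite{Kai}.

\begin{prop}\label{unit}
Let $Q$ be a von Neumann algebra with a faithful normal tracial state. Let $G$ be a countable group of invertible elements of $S(Q)$ that is bounded in measure. Then there is a positive invertible $a\in S(Q)$ with $gag^*=a$ for all $g\in G$. In particular, $a^{-1/2}Ga^{1/2}$ consists of unitaries.
\end{prop}

\begin{proof}
Let $\Pos$ be the set of positive invertible elements of $S(Q)$. The parallel sum $a:h=(a^{-1}+h^{-1})^{-1}$ is increasing in each variable, is dominated by $a$ and by $h$, and commutes with congruences $x\mapsto cxc^*$, $c$ invertible. We also use the standard fact that an increasing net of positive operators that is bounded in measure converges in measure to its supremum.

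\emph{Step 1: a median.} Let $(h_n)$ be a sequence in $\Pos$ such that $\{h_n\}$ and $\{h_n^{-1}\}$ are bounded in measure. Fix a Banach limit. For $0\le y_n\le a\in\Pos$, put
\[
\LIM y_n=a^{1/2}\bigl(\LIM a^{-1/2}y_na^{-1/2}\bigr)a^{1/2},
\]
where the inner limit is taken in the weak$^*$ sense. This does not depend on the dominating element $a$. It is monotone and commutes with congruences. Define an increasing map on $\Pos$ by
\[
\Psi(a)=2\LIM(a:h_n).
\]

We need one estimate. Suppose that $0\le y\le a$ and $y\le y'$, and let $p=\chi_{(t^2,\infty)}(a)$. Then $z=pa^{-1/2}ya^{-1/2}p$ is a positive contraction, and $d_z(1/t)\le d_{y'}(t)$. Hence
\begin{equation}\label{est}
\tau(pa^{-1/2}ya^{-1/2})\le d_{y'}(t)+1/t .
\end{equation}

For $b\in\Pos$ put $a_0=b$ and $a_{j+1}=b+\Psi(a_j)$. This sequence increases, so $b\le a_j\le b+\Psi(a_j)$. By \eqref{est},
\[
d_{a_j}(t^2)\le d_b(t)+2\sup_nd_{h_n}(t)+3/t .
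\]
So $a_j$ converges to some $a=a(b)\in\Pos$. The difference
\[
(a:h_n)-(a_j:h_n)=h_n(a_j+h_n)^{-1}(a-a_j)(a+h_n)^{-1}h_n
\]
lies between $0$ and $a$, and it tends to zero in measure uniformly in $n$. Therefore $\Psi(a_j)\to\Psi(a)$, and $\Psi(a)\le a$.

Since $a:h=a-a(a+h)^{-1}a$, the last inequality says that $\LIM a^{1/2}(a+h_n)^{-1}a^{1/2}\ge1/2$. Apply \eqref{est} with $a^{-1}$, $(a+h_n)^{-1}$, $h_n^{-1}$ in place of $a,y,y'$. We get
\[
d_{a^{-1}}(t^2)\le2\sup_nd_{h_n^{-1}}(t)+2/t ,
\]
and this bound does not depend on $b$. The set $\Pos$ is directed downward, and $a(b)$ is increasing in $b$. Hence the net $a(b)^{-1}$ increases to an element of $\Pos$ as $b$ decreases. Denote the inverse of this element by $\mathrm{med}(h_n)$.

By construction, $\mathrm{med}$ is unchanged by a shift of the sequence. It commutes with congruences, with $*$-isomorphisms and with reduction by central projections.

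\emph{Step 2: invariance.} Give $G$ a probability measure of full support, and let $\Omega=G^{\mathbb N}$ carry the product measure. Apply Step 1, in $L^\infty(\Omega)\vt Q$, to
\[
h_n(g_1,g_2,\dots)=(g_1\cdots g_n)(g_1\cdots g_n)^* .
\]
Let $a=\mathrm{med}(h_n)$. Identify each cylinder $\{(g_1,\dots,g_j)\}\times\Omega$ with $\Omega$. The properties of $\mathrm{med}$ give
\begin{equation}\label{bdry}
a(g_1,\dots,g_j,\omega)=w\,a(\omega)\,w^*,\qquad w=g_1\cdots g_j .
\end{equation}

For positive invertible $x,y$ put $\varrho(x,y)=\tau(\min\{1,|x^{-1/2}yx^{-1/2}-1|\})$. This is invariant under congruences, because $(cxc^*)^{-1/2}cx^{1/2}$ is unitary. On $\Omega\times\Omega$ consider
\[
x=a(g_1,g_2,\dots),\qquad y_j=a(g_1,\dots,g_j,g'_{j+1},g'_{j+2},\dots).
\]
By \eqref{bdry}, $\varrho(x,y_j)=\varrho(x,y_0)$ for all $j$. On the other hand $y_j\to x$ in measure, since $a$ is a limit of elements depending on finitely many coordinates. So $x=y_0$, which means that $a\in S(Q)$. Now \eqref{bdry} with $j=1$ gives $gag^*=a$.
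\end{proof}

\begin{cor}\label{hom}
A rank continuous unital homomorphism $\theta$ or anti-homomorphism $\theta'$ of $\A$ into $k\F k$ is similar, in $k\F k$, to a normal $*$-homomorphism or $*$-anti-homomorphism respectively. If $\theta$ and $\theta'$ have commuting ranges, one similarity serves for both.
\end{cor}

\begin{proof}
The maps are continuous by Lemma~\ref{hump}. Let $G$ be a countable strongly dense subgroup of the unitary group of $N$. Apply Proposition~\ref{unit} to $\theta(G)$, $\theta'(G)$ or $\theta(G)\theta'(G)$. After the similarity, all unitaries of $N$ are mapped to unitaries, so the maps preserve adjoints. They are normal because they are continuous in measure.
\end{proof}

A \emph{Leibniz system} on $k$ consists of rank continuous linear maps $\theta,\theta':\A\to k\F k$ and $\delta:\A\to k\F$ with the following properties. The ranges of $\theta$ and $\theta'$ commute, and $\theta(1)=\theta'(1)=k$. The map $\delta$ is full and vanishes on $\R$. For $x,y\in\A$ and $a,b\in\R$,
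\begin{gather}
\delta(xy)=\theta(x)\delta(y)+\theta'(y)\delta(x),\label{leib}\\
\theta(axb)=\theta(a)\theta(x)\theta(b),\qquad\theta'(axb)=\theta'(b)\theta'(x)\theta'(a).\notag
\end{gather}
We do not assume that $\theta$ and $\theta'$ are multiplicative.

\begin{lem}\label{pv}
In a Leibniz system the family $\Sep(\delta)\subset k\F$ is full. In particular, if $\delta$ is continuous, then $k=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{hump}, $\theta$ and $\theta'$ are continuous. So \eqref{leib} shows that $\Sep(\delta)$ is stable under left multiplication by $\theta(N)$ and $\theta'(N)$. Let $k_0$ be the supremum of its left supports, and put $k_1=k-k_0$. Then $k_1\theta=k_1\theta k_1$ and $k_1\theta'=k_1\theta'k_1$. Hence $(k_1\theta,k_1\theta',k_1\delta)$ is a Leibniz system on $k_1$, and $k_1\delta$ is continuous by \eqref{sep}. It therefore suffices to prove that a continuous $\delta$ vanishes.

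Let $G_0$ be a countable group of unitaries that spans $\R$. Apply Proposition~\ref{unit} to $\theta(G_0)\theta'(G_0)$. After a similarity we may assume that $\theta$ and $\theta'$ preserve adjoints on $\R$.

For each $n$, the algebra $\theta(R_n)\theta'(R_n)$ is a copy of $M_{m^2}(\mathbb C)$, with minimal projections $E_{ij}=\theta(e_{ii})\theta'(e_{jj})$. It commutes with $\theta(N_n)$ and $\theta'(N_n)$. For $y$ in its commutant we have
\begin{equation}\label{eq}
d_{E_{ij}y}=m^{-2}d_y .
\end{equation}

\emph{Step 1: approximate multiplicativity.} Put
\[
C(x,y)=\theta(xy)-\theta(x)\theta(y),\qquad C'(x,y)=\theta'(xy)-\theta'(y)\theta'(x).
\]
Expanding $\delta(xyz)$ in two ways gives
\[
C(x,y)\delta(z)=C'(y,z)\delta(x).
\]
For $x\in N_n$ we have $x=\sum_ie_{ii}xe_{ii}$. Hence $\delta(x)=\sum_iE_{ii}\delta(x)$ has rank at most $\tau(k)/m$.

Given $\ep>0$, choose $z_1,\dots,z_L$ with $\tau(k-\bigvee_il(\delta(z_i)))<\ep$. The displayed identity shows that $C(x,y)$ and $C'(y,x)$ have rank at most $\ep+L\tau(k)/m$ for $x\in N_n$. Thus the ranks of $C$ and $C'$ on $N_n\times N_n$ tend to zero uniformly as $n\to\infty$.

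\emph{Step 2: entrywise maps.} Fix $z\in N$ with $\|z\|_2\le1$. Write $z=\sum_{i,j}e_{ij}z_{ij}$ with $z_{ij}\in N_n$, and put $\lambda_{ij}=\|z_{ij}\|_2$. Then $\sum\lambda_{ij}^2\le m$. Let $\mathcal B_n$ be the direct sum of $m^2$ copies of $N_n$. For $x=(x_{ij})\in\mathcal B_n$ put
\[
\Theta_n(x)=\sum E_{ij}\theta(x_{ij}),\qquad\Theta_n'(x)=\sum E_{ij}\theta'(x_{ij}),\qquad\Delta_n(x)=\delta\Bigl(\sum\lambda_{ij}e_{ij}x_{ij}\Bigr).
\]
Since $\delta(e_{ij}x_{ij})=E_{ij}\delta(e_{ij}x_{ij})$, formula \eqref{leib} gives
\begin{equation}\label{entry}
\Delta_n(xy)=\Theta_n(x)\Delta_n(y)+\Theta_n'(y)\Delta_n(x).
\end{equation}
The ranges of $\Theta_n$ and $\Theta_n'$ commute. By Step 1 and \eqref{eq}, $\Theta_n$ is multiplicative and $\Theta_n'$ is anti-multiplicative, up to errors whose ranks tend to zero uniformly.

On the unit balls of the $\mathcal B_n$, all three maps take values in a single set that is bounded in measure. For $\Theta_n$ and $\Theta_n'$ this follows from \eqref{eq}. For $\Delta_n$ it follows from the continuity of $\delta$, because $\|\sum\lambda_{ij}e_{ij}x_{ij}\|_2\le1$.

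\emph{Step 3: a bounded cocycle.} Put $s=k\vee r(\delta(z))$. We claim that $\Delta_n(u_n)s\to0$ in measure for every sequence of unitaries $u_n\in\mathcal B_n$.

Let $Q$ be the tracial ultrapower of $s\M s$ along an arbitrary free ultrafilter. Sequences in $S(s\M s)$ that are bounded in measure define elements of $S(Q)$. This is a $*$-homomorphism, and its kernel consists of the sequences tending to zero along the ultrafilter. For a sequence of unitaries $u=(u_n)$ put
\[
V(u)=\bigl(\Theta_n(u_n)\Theta_n'(u_n^*)+s-k\bigr)_n,\qquad c(u)=\bigl(\Theta_n'(u_n^*)\Delta_n(u_n)s\bigr)_n .
\]
By Step 2, $V$ is a group homomorphism and $c(uv)=V(u)c(v)+c(u)$. So the matrices $W(u)=\left(\begin{smallmatrix}V(u)&c(u)\\0&s\end{smallmatrix}\right)$ form a group that is bounded in measure.

Let $v_n$ have all its entries equal to one unitary in $R_{2n}\cap N_n\cong M_m(\mathbb C)$ whose eigenvalues are the $m$-th roots of unity. Proposition~\ref{unit} gives a positive invertible matrix $h=(h_{ij})$ with $W(g)^*hW(g)=h$ for $g=u,v$. Comparing entries, we find
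\[
c(g)=V(g)\xi-\xi,\qquad \xi=h_{11}^{-1}h_{12}.
\]
Now $c(v)=0$, because $\delta$ vanishes on $\R$. Also $kV(v)$ is a Haar unitary of $kQk$, so $1$ is not an eigenvalue. Hence $k\xi=0$, and $c(u)=kc(u)=0$. Multiplying by $(\Theta_n'(u_n))_n$ proves the claim.

\emph{Step 4: conclusion.} Fix $K>0$. Put $p_{ij}=\chi_{(K\lambda_{ij},\infty)}(|z_{ij}|)$ and $y_{ij}=z_{ij}p_{ij}$. Then $\tau(p_{ij})\le K^{-2}$, and $z_{ij}=K\lambda_{ij}x_{ij}+y_{ij}$ for a contraction $x\in\mathcal B_n$. By \eqref{leib},
\[
\delta(e_{ij}y_{ij})=\theta(y_{ij})\delta(e_{ij}p_{ij})+\theta'(p_{ij})\delta(e_{ij}y_{ij}).
\]
By \eqref{eq} and rank continuity, this has rank at most $m^{-2}\ep(K)$, where $\ep(K)$ does not depend on $n$ and tends to zero as $K\to\infty$. Therefore $\rk(\delta(z)-K\Delta_n(x))\le\ep(K)$.

A contraction in a finite von Neumann algebra is the average of two unitaries. So Step 3 and lower semicontinuity give $\rk\delta(z)=\rk(\delta(z)s)\le\ep(K)$. Hence $\delta$ vanishes on $N$, and by continuity on $\A$.
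\end{proof}

\section{The main results}

Recall that $N$ is a II$_1$ factor with separable predual and that $S(M,\tau)$ is a corner of $S(\M,\tau)$.

\begin{thm}\label{main}
A linear map $T:S(N)\to S(\M,\tau)$ is rank continuous if and only if
\begin{equation}\label{series}
T(x)=\sum_{n=1}^\infty a_n\Phi_n(x)b_n,\qquad\sum_{n=1}^\infty\min\{\rk a_n,\rk b_n\}<\infty,
\end{equation}
for some basic maps $\Phi_n$ and some $a_n,b_n\in S(\M,\tau)$. It is continuous in measure if and only if it has such a representation in which every $\Phi_n$ is a normal $*$-homomorphism or $*$-anti-homomorphism.
\end{thm}

The proof rests on two lemmata. The first shows that the mixed component $T^{+-}$ comes from a derivation. The second treats maps with no mixed components.

\begin{lem}\label{peak}
Let $T$ be Lipschitz and let $\ep>0$. There are a projection $p$ of codimension less than $\ep$, a left coarse derivation $\delta$ and an element $a\in\F$ such that
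\[
pT^{+-}=a\delta^{+-},\qquad\delta^{-+}=0 .
\]
If $T$ is continuous, we may take $\delta=0$.
\end{lem}

\begin{proof}
\emph{Step 1: factorization.} Put $F=T^{+-}$. By \eqref{fg} and Lemma~\ref{comm},
\begin{equation}\label{FF}
F(x,z,y)=f(x)\,g^-(z,y)=f'(y)\,(g')^+(x,z).
\end{equation}
For $x\in\A e$ we have $F(xe_{1i},e_{j1}z,y)=\delta_{ij}F(x,z,y)$. As in the proof of Proposition~\ref{split}, the restriction of $F$ to $x\in\A e$ therefore has $h_{x|z,y}\le h_+(T^+)/m$.

Take $n$ large. Lemma~\ref{two} gives a projection $p$ of codimension less than $\ep$ such that $h_{x,y|z}(pF)$ is finite on this restriction. It is then finite on all of $\A^3$, since $F(x,z,y)=\sum_iF(xe_{i1},e_{1i}z,y)$. Replace $T$ by $pT$, and choose \eqref{fg} for the new map. Take a minimal factorization through a projection $k$:
\[
F(x,z,y)=\Lambda(x,y)\delta(z).
\]
The map $(x,y)\mapsto F(x,1,y)$ is balanced, and it is of both types by \eqref{FF}. So it vanishes. Since $F(x,a,y)=F(xa,1,y)$ for $a\in\R$, we get $\delta|_\R=0$.

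\emph{Step 2: a Leibniz system.} Apply Lemma~\ref{comm} to the maps $T^-(\cdot,y)$ and $T^+(x,\cdot)$. This gives
\begin{align*}
\Lambda(x,y)\delta^+(w,z)&=[\Lambda(\cdot,y)]^+(x,w)\,\delta(z),\\
\Lambda(x,y)\delta^-(z,w)&=[\Lambda(x,\cdot)]^-(w,y)\,\delta(z).
\end{align*}
By Lemma~\ref{fac}(ii) there are rank continuous linear maps $\theta,\theta':\A\to k\F k$ with
\begin{equation}\label{th}
\begin{aligned}
\delta^+(w,z)&=\theta(w)\delta(z),&[\Lambda(\cdot,y)]^+(x,w)&=\Lambda(x,y)\theta(w),\\
\delta^-(z,w)&=\theta'(w)\delta(z),&[\Lambda(x,\cdot)]^-(w,y)&=\Lambda(x,y)\theta'(w).
\end{aligned}
\end{equation}
So \eqref{leib} holds. Computing $\delta^{+-}$ in the two ways allowed by Lemma~\ref{comm} gives
\begin{equation}\label{dpm}
\delta^{+-}(x,z,y)=\theta(x)\theta'(y)\delta(z)=\theta'(y)\theta(x)\delta(z).
\end{equation}
Hence the ranges of $\theta$ and $\theta'$ commute.

For $a\in\R$, formula \eqref{leib} gives $\delta(az)=\theta(a)\delta(z)$ and $\delta(za)=\theta'(a)\delta(z)$. In particular $\theta(1)=\theta'(1)=k$. By \eqref{nat} and balancedness,
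\[
\delta^+(awb,z)=\theta(a)\delta^+(w,bz)\qquad(a,b\in\R).
\]
So $\theta(awb)=\theta(a)\theta(w)\theta(b)$, and the identity for $\theta'$ follows in the same way. Thus $(\theta,\theta',\delta)$ is a Leibniz system.

If $T$ is continuous, then so is $\delta$, and Lemma~\ref{pv} finishes the proof. In general, that lemma and \eqref{sep} show that
\begin{equation}\label{wild}
c\in\F k\ \text{ and }\ c\delta\text{ continuous}\quad\Longrightarrow\quad c=0 .
\end{equation}

\emph{Step 3: multiplicativity.} Lemma~\ref{comm} gives
\[
f(x)g^+(z,y)=f^+(x,z)g(y),\qquad f'(y)(g')^-(x,z)=(f')^-(z,y)g'(x).
\]
By Lemma~\ref{fac}(ii) there are rank continuous linear maps $\Theta,\Theta'$ with
\[
g^+(z,y)=\Theta(z)g(y),\qquad(g')^-(x,z)=\Theta'(z)g'(x).
\]
Since $T^\pm$ are balanced, the same lemma gives a unital homomorphism $\pi_0$ and a unital anti-homomorphism $\rho_0$ of $\R$ with $g(ay)=\pi_0(a)g(y)$ and $g'(xa)=\rho_0(a)g'(x)$. As in Step 2,
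\[
\Theta(azb)=\pi_0(a)\Theta(z)\pi_0(b),\qquad\Theta'(azb)=\rho_0(b)\Theta'(z)\rho_0(a).
\]
By Lemma~\ref{hump}, $\Theta$ and $\Theta'$ are continuous.

Now use \eqref{FF}, and apply Lemma~\ref{comm} to $g$ and $g'$:
\begin{align*}
[\Lambda(x,\cdot)]^+(w,y)\,\delta(z)&=f(x)\,g^{-+}(z,w,y)=f(x)\,\Theta^-(z,w)\,g(y),\\
[\Lambda(\cdot,y)]^-(x,w)\,\delta(z)&=f'(y)\,(g')^{-+}(x,w,z)=f'(y)\,(\Theta')^+(w,z)\,g'(x).
\end{align*}
The right sides are continuous in $z$. By \eqref{wild}, $[\Lambda(x,\cdot)]^+=0$ and $[\Lambda(\cdot,y)]^-=0$. So \eqref{th} becomes
\[
\Lambda(xw,y)=\Lambda(x,y)\theta(w),\qquad\Lambda(x,wy)=\Lambda(x,y)\theta'(w).
\]
Since $\Lambda$ is full, $\theta$ is a homomorphism and $\theta'$ is an anti-homomorphism. With $a=\Lambda(1,1)$ we have $\Lambda(x,y)=a\theta(x)\theta'(y)$, so $F=a\delta^{+-}$ by \eqref{dpm}. Also
\[
\delta^{-+}(x,z,y)=(\theta')^+(z,y)\delta(x)=0,
\]
because $\theta'(zy)=\theta'(y)\theta'(z)$ is of type $-$.

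Finally, Corollary~\ref{hom} gives an invertible $c\in k\F k$ such that $c\delta$ is a left coarse derivation. Replace $\delta$ by $c\delta$ and $a$ by $ac^{-1}$.
\end{proof}

\begin{lem}\label{elem}
Let $T$ be Lipschitz, with $T^{+-}=T^{-+}=0$. Then $T(x)=a\pi(x)b+c\rho(x)d$, where $\pi$ is a normal $*$-homomorphism, $\rho$ is a normal $*$-anti-homomorphism, and $a,b,c,d\in\F$.
\end{lem}

\begin{proof}
For $\sigma=\pm$ and all $z\in\A$ we have $T^\sigma(xz,y)=T^{\sigma\sigma}(x,z,y)=T^\sigma(x,zy)$. Apply Lemma~\ref{fac}(ii) to \eqref{fg}. We obtain rank continuous linear maps $\theta,\theta'$ with
\[
g(zy)=\theta(z)g(y),\qquad g'(xz)=\theta'(z)g'(x).
\]
By fullness, $\theta$ is a unital homomorphism and $\theta'$ is a unital anti-homomorphism. Moreover
\[
T(x)=T^+(1,x)+T^-(x,1)=f(1)\theta(x)g(1)+f'(1)\theta'(x)g'(1).
\]
Now apply Corollary~\ref{hom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
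The series \eqref{series} converges uniformly in rank, so the stated conditions are sufficient.

Suppose first that $T$ is Lipschitz. Apply Lemma~\ref{peak} to $T$ and to $\widetilde T$, and use \eqref{tilde}. We obtain projections $p,q$ of arbitrarily small codimension, a left coarse derivation $\delta$, a right coarse derivation $\delta'$ and elements $a,b\in\F$ such that
\[
T_0=p(T-a\delta-\delta'b)q
\]
satisfies $T_0^{+-}=T_0^{-+}=0$. The map $T_0$ is Lipschitz, so Lemma~\ref{elem} applies to it. Thus $pTq$ is a sum of at most four terms $a'\Phi(\cdot)b'$, with $\Phi$ basic and with $a'$ or $b'$ of finite rank. If $T$ is continuous, no derivations occur.

By Lemma~\ref{lip}, the same conclusion holds for every rank continuous $T$. Taking infima, we find increasing sequences $p_n,q_n$ of codimension at most $2^{-n}$ such that each $T_n=p_nTq_n$ is a sum of this kind. Then
\[
T=T_1+\sum_{n\ge2}\bigl((p_n-p_{n-1})T_n+p_{n-1}T_n(q_n-q_{n-1})\bigr).
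\]
Expanding each $T_n$ into its four terms gives \eqref{series}.
\end{proof}

A derivation $D$ of $S(N)$ is Lipschitz, and $D(xy)$ is of type $+$. So Lemma~\ref{elem} shows that $D$ is continuous, as was first proved in \cite{BKS}. For general maps we have the following criterion.

\begin{thm}\label{auto}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Some rank continuous linear map $S(N)\to S(M,\tau)$ is not continuous in measure.
\item[(ii)] $\beta_1^{(2)}(N)\ne0$, and $N\vt N^{\op}$ embeds normally into $k\M k$ for some projection $k$ of finite trace.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\U=S(N\vt N^{\op})$, with the bimodule structure $x\cdot\xi\cdot y=(x\otimes y^{\op})\xi$. We use three facts from \cite[Sections 3 and 4]{Thom}. The ring $\U$ is self-injective. Every derivation $N\to\U$ extends to $S(N)$. All such derivations are inner if and only if $\beta_1^{(2)}(N)=0$.

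(i)$\Rightarrow$(ii). By Theorem~\ref{main} there is a discontinuous left coarse derivation $\delta:\A\to k\F$. Since $N$ has a unique tracial state, $\tau(\pi(x)\rho(y))=\tau(k)\tau(x)\tau(y)$. So $\pi$ and $\rho$ generate a copy of $N\vt N^{\op}$ in $k\M k$, and $k\F$ is a left $\U$-module.

Take a self-adjoint $u\in N$ with non-atomic spectral distribution. Then $u\otimes1-1\otimes u^{\op}$ is invertible in $\U$. After subtracting an inner derivation, which is continuous, we may assume that $\delta(u)=0$. Since $\delta$ is still discontinuous and $N$ is dense in $\A$ in rank, $\xi=\delta(z)\ne0$ for some $z\in N$.

Let $s$ be the least projection of $N\vt N^{\op}$ with $s\xi=\xi$. The formula $t\xi\mapsto ts$ defines a module map $\U\xi\to\U$. By self-injectivity it extends to a module map $\varphi:k\F\to\U$. The derivation $\varphi\circ\delta$ vanishes at $u$ but not at $z$, so it is not inner. Hence $\beta_1^{(2)}(N)\ne0$.

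(ii)$\Rightarrow$(i). Take an outer derivation $N\to\U$. By \cite[Theorem 1]{PV15} it is not continuous from the norm topology to the measure topology. Extend it to $S(N)$, and embed $\U$ into $k\F k$. This gives a left coarse derivation $\delta$ with $\Sep(\delta)\ne0$. A nonzero element of $\Sep(\delta)$ has a nonzero entry as a matrix over $S(M,\tau)$. The corresponding entry of $\delta$ is the required map.
\end{proof}

For example, let $N=L(\mathbb F_n)$ with $2\le n<\infty$. By solidity \cite{Oz}, $N\vt N^{\op}$ does not embed into any amplification of $N$. So every rank continuous linear operator on $S(N)$ is continuous. On the other hand $\beta_1^{(2)}(N)\neq0$ by \cite{HKSY}, so the derivations cannot be dropped from Theorem~\ref{main} for general $M$.

\begin{cor}\label{emb}
There is a nonzero rank continuous linear map $S(N)\to S(M,\tau)$ if and only if $N$ or $N^{\op}$ embeds normally into $k\M k$ for some $k$ of finite trace. In that case there is also a nonzero continuous one.
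\end{cor}

\begin{proof}
Every nonzero basic map involves such an embedding. Conversely, take a nonzero matrix entry of the embedding.
\end{proof}

In particular, there are no nonzero continuous linear maps from $S(N)$ to $L^0(0,1)$. By Connes' theorem \cite{Co}, there are none into the measurable operators of the hyperfinite II$_1$ factor unless $N$ is hyperfinite.

We say that $N$ is \emph{virtually isomorphic} to a II$_1$ factor $M$ if it is isomorphic to a finite index subfactor of an amplification of $M$. In the last theorem, isomorphisms are isomorphisms of topological vector spaces.

\begin{thm}\label{class}
Let $N$ and $M$ be II$_1$ factors with separable preduals. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $N$ is virtually isomorphic to $M$ or to $M^{\op}$.
\item[(ii)] $S(N)$ is isomorphic to a complemented subspace of $S(M)^d$ for some $d\in\mathbb N$.
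\item[(iii)] $S_0(N\vt B(\ell^2),\tau)$ is isomorphic to $S_0(M\vt B(\ell^2),\tau)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Passing to $M^{\op}$ does not change the topological vector spaces. So let $N\subset P$ have finite index, where $P$ is an amplification of $M$. The basic construction $P_1$ is an amplification of $N$, and its Jones projection $e_N$ satisfies $e_NP_1e_N=Ne_N$ \cite{Jo}. Hence $y\mapsto e_Nye_N$ yields a continuous projection of $S(P)$ onto $S(N)$. This gives (ii).

Let $X$ and $Y$ be the two spaces in (iii). Tensoring the inclusions $N\subset P\subset P_1$ with $B(\ell^2)$, we see in the same way that each of $X,Y$ is isomorphic to a complemented subspace of the other. Right multiplication by two isometries with complementary ranges shows that $X\cong X^2$ and $Y\cong Y^2$. Therefore $X\cong X\oplus Y\cong Y$.

Conversely, assume (ii) or (iii). Then there are continuous linear maps $T:S(N)\to S_0(\M,\tau)$ and $U:S_0(\M,\tau)\to S(N)$ with $UT=\mathrm{id}$. The map $U$ is rank continuous. So some partial sum $T'$ of the series \eqref{series} for $T$ satisfies $\rk(x-UT'(x))\le1/4$ for all $x$.

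The homomorphisms, anti-homomorphisms and coefficients in $T'$ may be taken in $S(P)$, for one corner $P$ of $\M$ of finite trace. Apply Theorem~\ref{main} to $U|_{S(P)}$. We get a partial sum $U'$ with $\rk(x-U'T'(x))\le1/2$. From here on we work in $N\vt B(\ell^2)$, of which $N$ is a corner of trace one.

By Lemma~\ref{fl}(ii) there are projections $p,q$ of codimension at most $1/2$ with $pxq=pU'T'(x)q$ for $x\in S(N)$. In particular $p1_N\ne0$ and $1_Nq\ne0$. The right side is a finite sum of terms $a\sigma_j(x)b$, where $\sigma_j$ is a composition of two maps, each a $*$-homomorphism or a $*$-anti-homomorphism.

Consider the sum of the terms with $\sigma_j$ anti-multiplicative, evaluated at a product $xy$. It is of type $-$. It is also of type $+$, being the difference of $pxyq$ and the remaining terms. So it vanishes by Proposition~\ref{split}. Hence $pxq=a\sigma(x)b$, where $\sigma$ is the direct sum of the multiplicative $\sigma_j$.

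Let $k'=\bigvee_yl(\sigma(y)b)$, which commutes with $\sigma(N)$. We have
\[
(px)(yq)=(a\sigma(x)k')(\sigma(y)b),
\]
and the family $px$ is full because $N$ is a factor. By Lemma~\ref{fac}(ii) there is $t=1_Ntk'\ne0$ with $t\sigma(y)b=yq$ for all $y$. It follows that $t\sigma(x)=xt$.

Take the polar decomposition of a nonzero component of $t$. We obtain an index $j$ and a partial isometry $v$ with $v\sigma_j(x)=xv$ and $vv^*=1_N$. The projection $s=v^*v$ commutes with $\sigma_j(N)$, and the corner cut out by $s$ equals $\sigma_j(N)s$.

Write $\sigma_j$ as a composition. Replace $P$ by a corner, and by its opposite if both maps are anti-homomorphisms. We obtain unital inclusions of II$_1$ factors $N\subset P\subset Q$, where $P$ is an amplification of $M$ or $M^{\op}$, and a nonzero projection $s\in N'\cap Q$ with $sQs=Ns$.

Choose $c>0$ such that the projection $z=\chi_{[c,\infty)}(E_P(s))\in N'\cap P$ is nonzero. For $y\in zPz$,
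\[
\|ys\|_2^2=\tau(y^*yE_P(s))\ge c\|y\|_2^2 .
\]
So $y\mapsto ys$ embeds the right $N$-module $L^2(zPz)$ into $L^2(Q)s$, which has dimension $1/\tau(s)$ over $sQs=Ns$. Hence $[zPz:Nz]<\infty$, and (i) holds.
\end{proof}

In particular, an isomorphism $S(N)\cong S(M)$ of topological vector spaces implies (i). We do not decide when the converse holds. Popa and Vaes \cite[Theorem E]{PV22} associate to each countably infinite group $\Gamma$ a group $H_\Gamma$, in such a way that the factors $L(H_\Gamma)$ and $L(H_\Lambda)$ are virtually isomorphic only when $\Gamma\cong\Lambda$. Group factors are isomorphic to their opposites. So the topological vector space $S(L(H_\Gamma))$ determines the group $\Gamma$.

\end{document}
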